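\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\SR}{\mathscr{R}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\Sirr}{\mathscr{S}_{\mathrm{irr}}}
\newcommand{\PP}{\mathrm{P}^1}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Emerton's conjecture on the unitary principal series of $\GL_2(\Qp)$}
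\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be an irreducible $2$-dimensional trianguline representation of $G_{\Qp}$, and let $\Pi(V)$ be the unitary representation of $\GL_2(\Qp)$ attached to it. Emerton conjectured a description of the locally analytic vectors of $\Pi(V)$, which was proved by Liu--Xie--Zhang and by Colmez. We give a short proof, valid for all $p$ and including the exceptional case. It bypasses the central step of the earlier proofs, namely the compatibility of the triangulation with the action of $\GL_2(\Qp)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G=\GL_2(\Qp)$. The $p$-adic local Langlands correspondence produces an admissible unitary Banach representation $\Pi(V)$ of $G$ from an absolutely irreducible $2$-dimensional $p$-adic representation $V$ of $G_{\Qp}$. When $V$ is trianguline, $\Pi(V)$ is said to belong to the \emph{unitary principal series}. Emerton predicted that the space $\Pi(V)_\an$ of locally analytic vectors is then built from two parabolic inductions.

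To state his prediction, let $s=(\delta_1,\delta_2,\SL)$ be a point of Colmez's parameter space $\Sirr$ \cite{Col08}, and let $V(s)$ be the associated representation. Thus $\Delta=\mathrm{D}_\rig(V(s))$ is an extension of $\SR(\delta_2)$ by $\SR(\delta_1)$. Put $\epsilon=x|x|$ and
\[
\tS(\delta_1,\delta_2)=\left(\Ind_B^G\,\delta_2\otimes\delta_1\epsilon^{-1}\right)_\an .
\]
Call $s$ \emph{special} if $\delta_1\delta_2^{-1}=x^k|x|$ for an integer $k\geq1$. In that case $\Sigma(s)$ is a twist of Breuil's representation $\Sigma(k+1,\SL)$, recalled in \S\ref{ss:Sigma}. For all other $s$ it is $\tS(\delta_1,\delta_2)$.

\begin{conj}[{\cite[Conjectures 6.7.3, 6.7.7]{Em06}}]\label{conj}
For $s\in\Sirr$ there is an exact sequence of locally analytic representations of $G$
\[
0\lra\Sigma(s)\lra\Pi(V(s))_\an\lra\tS(\delta_2,\delta_1)\lra0 .
\]
\end{conj}

After Liu's work on the crystabelian case \cite{Liu}, this was proved by Liu, Xie and Zhang \cite{LXZ} for $p>2$ and non-exceptional $s$, and by Colmez \cite{Col14} in general. The purpose of this article is to give a simpler proof of their result.

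\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Conjecture \ref{conj} holds for every $p$ and every $s\in\Sirr$.
\end{thm}

Like the earlier proofs, ours starts from Colmez's presentation of $\Pi(V)_\an$ as a quotient of the $G$-module $\Delta\boxtimes\PP$. This presentation exists whether or not $V$ is trianguline. All we need to know about its kernel is that it is a Fr\'echet space. The triangulation gives a filtration
\[
0\subset\Delta_1\subset\Delta_2\subset\Delta_3\subset\Delta_4=\Delta
\]
with graded pieces $\SR^+(\delta_1)$, $(\SR/\SR^+)(\delta_1)$, $\SR^+(\delta_2)$, $(\SR/\SR^+)(\delta_2)$. It is stable under the monoid $P^+=\mat{\Zp\setminus\{0\}}{\Zp}{0}{1}$. We follow its image in $\Pi(V)_\an$ by means of three observations.
\begin{enumerate}
\item The second and fourth pieces are the parts of $\tS(\delta_1,\delta_2)$ and $\tS(\delta_2,\delta_1)$ supported on $\Zp$. A $P^+$-equivariant map on such a part extends to a $G$-equivariant map as soon as the central and infinitesimal characters agree (Proposition \ref{prop:extend}).
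\item The kernels of the two resulting maps are of compact type and are images of Fr\'echet spaces. They are therefore finite-dimensional (Lemma \ref{lem:finite}).
\item In a unitary representation, all eigenvalues of $\mat p001$ are units. This kills the first piece. It also shows that the third piece contributes nothing new unless $s$ is special, when it contributes exactly Breuil's extension (Proposition \ref{prop:third}).
\end{enumerate}

The article is arranged as follows. In \S2 we put the action of $\varphi$ on $\Delta$ in a normal form. In \S3 we state the results we use from the $p$-adic local Langlands correspondence. The first two observations are proved in \S4, and Theorem \ref{thm:intro} in \S5.

We close by comparing with earlier work. Both \cite{LXZ} and \cite{Col14} construct $G$-modules $\SR(\delta_i)\boxtimes\PP$, prove that the triangulation induces a $G$-equivariant exact sequence
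\begin{equation}\label{eq:devissage}
0\lra\SR(\delta_1)\boxtimes\PP\lra\Delta\boxtimes\PP\lra\SR(\delta_2)\boxtimes\PP\lra0,
\end{equation}
and then locate the dual of $\Pi(V)_\an$ in it. In \cite{LXZ}, the sequence \eqref{eq:devissage} comes from the explicit Banach models of \cite{BB,Col10a}. In \cite{Col14} it comes from a computation of the Jacquet module. The shortest route to \eqref{eq:devissage} that we know is Dospinescu's \cite{Do14}, which computes the Jacquet module by solving a differential equation and refers to \cite{Col14} for the passage to the conjecture. The argument below needs neither \eqref{eq:devissage} nor its outer terms. It also makes no use of Banach models, Jacquet modules, the duality pairing on $\Delta\boxtimes\PP$, or the Jordan--H\"older series of principal series.

Several ingredients are borrowed. The filtration of $\Delta$, and the reading of its pieces as spaces of functions and of distributions, are Colmez's \cite{Col14,Col16}; the second observation should be compared with those papers. Proposition \ref{prop:extend} is an elementary variant of Emerton's adjunction theorem \cite{EmII}, and we prove it directly. Lemma \ref{lem:normal} follows the method of Colmez and Chenevier \cite{Ch} for computing the cohomology of $\SR(\delta)$ through $\SR/\SR^+$. The infinitesimal character is due to Dospinescu \cite{Do12}. The eigenvector used in \S\ref{ss:third} is suggested by the relations defining the Banach models in \cite{Br,BB,Col10a}.

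\section*{Notation and conventions}

Coefficients lie in a finite extension $L$ of $\Qp$. For a continuous character $\delta:\Qp^\times\to L^\times$, put $w(\delta)=\delta'(1)$. For $\SL\in L$, let $\log_\SL$ be the branch of the logarithm with $\log_\SL(p)=\SL$, and let $\log_\infty=v_p$.

Let $B\subset G$ be the upper triangular subgroup, and put
\[
[a]=\mat a001,\quad \tau=[p],\quad n^+(b)=\mat1b01,\quad n^-(b)=\mat10b1,\quad \varpi=\mat01p0 .
\]
The group $G$ acts on $\PP(\Qp)$ by homographies, and $\PP(\Qp)=\Zp\sqcup\varpi\Zp$. Let $u^+=\mat0100$, $u^-=\mat0010$, $h=\mat100{-1}$ in $\mathfrak{gl}_2$, so that $\tau u^\pm\tau^{-1}=p^{\pm1}u^\pm$. The Casimir element is
\[
\Omega=2u^-u^++h+\tfrac12h^2=2u^+u^--h+\tfrac12h^2 .
\]

Locally analytic representations are on spaces of compact type. Each vector $v$ in such a representation satisfies $n^\pm(b)v=\sum_{n}\frac{b^n}{n!}(u^\pm)^nv$ for $b$ small enough. The locally analytic principal series, the representations $\Sigma(s)$, and the locally analytic vectors of admissible Banach representations are admissible. Admissible representations form an abelian category, in which morphisms are strict and have closed image \cite[\S6 and Theorem 7.1]{ST03}.

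\section{Preliminaries on $(\varphi,\Gamma)$-modules}

\subsection{The Robba ring and locally analytic functions}

Let $\SR$ be the Robba ring over $L$ in the variable $T$, let $\SR^+=\SR\cap L[[T]]$, and let $t=\log(1+T)$. We use the usual operators $\varphi$, $\psi$ and $\sigma_a\in\Gamma$ for $a\in\Zp^\times$. The monoid $P^+$ acts on any $(\varphi,\Gamma)$-module over $\SR$ by
\[
\mat{p^na}b01z=(1+T)^b\varphi^n\sigma_a(z),\qquad n\geq0,\ a\in\Zp^\times,\ b\in\Zp .
\]
For $f\in\SR$, let $\res_0(f)$ be the residue of $f\frac{dT}{1+T}$, and put
\[
\phi_f(x)=\res_0\big((1+T)^{-x}f\big),\qquad x\in\Zp .
\]
This transform kills $\SR^+$ and sends $T^{-n-1}$ to $\binom{-x-1}{n}$. By Amice's theorem it is a topological isomorphism from $\SR/\SR^+$ onto the space $\LA(\Zp)$ of locally analytic functions on $\Zp$. We extend such functions by zero to $\Qp$. The identities $\res_0\circ\psi=\res_0$ and $\res_0\circ\sigma_a=a^{-1}\res_0$ show that, on $\SR(\delta)/\SR^+(\delta)=\LA(\Zp)$,
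\begin{equation}\label{eq:dict}
\big(\mat ab01\phi\big)(x)=(\delta\epsilon^{-1})(a)\,\phi\Big(\frac{x-b}a\Big),\qquad(\psi\phi)(x)=\delta(p)^{-1}\phi(px)
\end{equation}
for $\mat ab01\in P^+$ and $x\in\Zp$.

\subsection{Trianguline representations of dimension $2$}

Fix $s=(\delta_1,\delta_2,\SL)\in\Sirr$ for the rest of the article. By \cite{Col08} (see also \cite{Col14}), $V=V(s)$ is absolutely irreducible, and $\Delta=\mathrm{D}_\rig(V)$ is a non-split extension
\begin{equation}\label{eq:tri}
0\lra\SR e_1\lra\Delta\stackrel{j}{\lra}\SR e_2\lra0,\qquad [a]e_i=\delta_i(a)e_i,
\end{equation}
with
\begin{equation}\label{eq:slope}
v_p(\delta_1(p))=-v_p(\delta_2(p))>0 .
\end{equation}
Define closed $P^+$-stable subspaces
\[
\Delta_1=\SR^+e_1,\qquad\Delta_2=\SR e_1,\qquad\Delta_3=j^{-1}(\SR^+e_2),\qquad\Delta_4=\Delta .
\]
Put $\delta_s=\delta_1\delta_2^{-1}\epsilon^{-1}$, so that $s$ is special if and only if $\delta_s=x^{k-1}$ for some $k\geq1$. A lift $\hat e_2\in\Delta$ of $e_2$ defines a cocycle $(c_a)$ with values in $\SR$ by
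\[
c_ae_1=\big(1-\delta_2(a)^{-1}[a]\big)\hat e_2,\qquad a\in\Zp\setminus\{0\}.
\]

Suppose that $s$ is special. The linear form $fe_1\mapsto\res_0(t^{k-1}f)$ is then invariant under the operators $\delta_2(a)^{-1}[a]$. Hence $\lambda_s(a)=\res_0(t^{k-1}c_a)$ is independent of the lift and extends to a continuous homomorphism $\Qp^\times\to L$. These residues are the coordinates of the class of \eqref{eq:tri}, and the parameter $\SL\in\PP(L)$ is given by
\begin{equation}\label{eq:L}
\lambda_s\in L^\times\cdot\log_\SL .
\end{equation}
The proof below includes the verification that $\lambda_s\neq0$. For the normalization of $\SL$, see Remark \ref{rem:sign}.

\begin{lem}\label{lem:normal}
The lift $\hat e_2$ can be chosen so that
\begin{equation}\label{eq:normal}
\phi_{c_p}=(\lambda+C)\,\delta_s1_{\Zp^\times}+\lambda(p)\,\delta_s1_{p\Zp},
\end{equation}
where $C\in L$, and $\lambda$ is a nonzero multiple of $\log_\SL$ if $s$ is special and is zero otherwise.
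\end{lem}

\begin{proof}
The space $Q=j^{-1}(Le_2)/\Delta_1$ is an extension of $Le_2$ by $\LA(\Zp)$. The operators $\varphi'=\delta_2(p)^{-1}\varphi$, $\psi'=\delta_2(p)\psi$ and $\sigma'_a=\delta_2(a)^{-1}\sigma_a$ act on $Q$. They are trivial on $Le_2$, and by \eqref{eq:dict} they send $\phi\in\LA(\Zp)$ to
\[
\delta_s(p)\phi(x/p),\qquad\delta_s(p)^{-1}\phi(px),\qquad\delta_s(a)\phi(x/a)
\]
respectively. Write $\LA(\Zp)=\bigoplus_{i<n}Lx^i\oplus x^n\LA(\Zp)$ with $n>v_p(\delta_s(p))$. On the last summand, $\sum_{m\geq0}(\psi')^m$ converges and inverts $1-\psi'$. Moreover $\psi'x^i=p^i\delta_s(p)^{-1}x^i$. So the generalized $1$-eigenspace $U\subset Q$ of $\psi'$ surjects onto $Le_2$. The kernel is $Lx^i$ if $\delta_s(p)=p^i$ for some $i\geq0$, and is zero otherwise. The space $U$ is stable under $\Gamma$.

If $s$ is not special, this kernel is either zero or a line on which the $\sigma'_a$ act by a nontrivial character. Thus $e_2$ has a lift $v\in U$ fixed by $\psi'$ and by all $\sigma'_a$, and we put $\lambda=0$. If $s$ is special, the kernel is $L\delta_s$, and we take any lift $v\in U$. In both cases
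\[
\psi'v=v+\lambda(p)\delta_s,\qquad\sigma'_av=v-\lambda(a)\delta_s\quad(a\in\Zp^\times)
\]
for a homomorphism $\lambda:\Qp^\times\to L$. The function $F=v-\varphi'\psi'v\in\LA(\Zp)$ is killed by $\psi'$, so it is supported on $\Zp^\times$. It satisfies $\sigma'_aF=F-\lambda(a)\delta_s1_{\Zp^\times}$. Evaluating at $a$ gives $F(a)=(\lambda(a)+C)\delta_s(a)$, with $C=F(1)$. Since
\[
(1-\varphi')v=F+\varphi'(\psi'v-v)=F+\lambda(p)\delta_s1_{p\Zp},
\]
any representative $\hat e_2$ of $v$ satisfies \eqref{eq:normal}.

Let $s$ be special. For $a=p$ and for $a\in\Zp^\times$, we have $\phi_{c_a}=\lambda(a)x^{k-1}$ near $0$. Differentiating $k-1$ times gives $\lambda_s=(-1)^{k-1}(k-1)!\,\lambda$. If $\lambda$ were zero, the coset $v-C\delta_s$ of $\Delta_1$ would be stable under $\varphi'$ and all $\sigma'_a$. As $|\delta_s(p)|<1$, the operator $1-\delta_s(p)\varphi$ is bijective on $\SR^+$. That coset would therefore contain a unique $\varphi'$-fixed element. It would be fixed by all $\sigma_a'$ and would split \eqref{eq:tri}. Hence $\lambda\neq0$, and we conclude by \eqref{eq:L}.
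\end{proof}

\section{The $p$-adic local Langlands correspondence}

Put $\Pi=\Pi(V)$ and $\omega=\delta_1\delta_2\epsilon^{-1}$. The next theorem is part of Colmez's general construction, and does not depend on $V$ being trianguline. See \cite[Chapitre V, in particular Th\'eor\`eme V.2.20]{Col10b}, or \cite[Chapitre VI]{CD} together with \cite{CDP} for a treatment that includes $p=2$.

\begin{thm}[Colmez]\label{thm:colmez}
The representation $\Pi$ is admissible and unitary. There is a topological $G$-module $\Delta\boxtimes\PP$, with central character $\omega$, having the following properties.
\begin{enumerate}
\item[(i)] It contains the $P^+$-module $\Delta$, as the sections supported on $\Zp$, and it is the topological direct sum $\Delta\oplus\varpi\Delta$.
\item[(ii)] Differentiating the action of $G$ gives an action of $\mathfrak{gl}_2$ by continuous operators that preserve $\Delta$.
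\item[(iii)] There is an exact sequence of topological $G$-modules
\[
0\lra N\lra\Delta\boxtimes\PP\stackrel{\pi}{\lra}\Pi_\an\lra0,
\]
where $N$ is the Fr\'echet space $(\Pi_\an)^*\otimes(\omega\circ\det)$.
\end{enumerate}
\end{thm}

Unitarity will be used in the following form:
\begin{equation}\label{eq:unitary}
\text{if $v\in\Pi$ and $\tau v=\mu v$ with $\mu\in L$, $|\mu|\neq1$, then $v=0$.}
\end{equation}
We also need the infinitesimal character. We include the short argument.

\begin{prop}[{\cite[Th\'eor\`eme 1.2]{Do12}}]\label{prop:casimir}
Let $w(s)=w(\delta_1)-w(\delta_2)$. Then $\Omega$ acts on $\Pi_\an$ by $\frac12(w(s)^2-1)$.
\end{prop}

\begin{proof}
On $\Delta$, the operator $\Omega$ commutes with $P^+$, hence with $\varphi$, $\Gamma$ and $L[T,T^{-1}]$. By continuity it is an endomorphism of the $(\varphi,\Gamma)$-module $\Delta$. It is a scalar because $V$ is absolutely irreducible. Now $u^+$ acts on $\Delta$ as multiplication by $t$, and $he_1=(w(s)+1)e_1$. Therefore
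\[
\Omega e_1\equiv(\tfrac12h^2-h)e_1=\tfrac12(w(s)^2-1)e_1\pmod{t\Delta}.
\]
Since $e_1\notin t\Delta$, this determines the scalar. Finally $\Pi_\an=\pi(\Delta)+\varpi\pi(\Delta)$, and $\Omega$ commutes with $\pi$ and $\varpi$.
\end{proof}

\section{Locally analytic principal series}

Let $\eta_1,\eta_2$ be continuous characters of $\Qp^\times$, and put $\eta=\eta_1\eta_2^{-1}\epsilon^{-1}$. We realize $I=\tS(\eta_1,\eta_2)$ as the space of locally analytic $f:\Qp\to L$ for which $\eta(x)f(1/x)$ extends analytically across $0$. The action of $g=\mat abcd$ is
\begin{equation}\label{eq:action}
(gf)(x)=\eta_2(ad-bc)\,\eta(a-cx)\,f\Big(\frac{dx-b}{a-cx}\Big).
\end{equation}
The central character is $\eta_1\eta_2\epsilon^{-1}$. Differentiating \eqref{eq:action} gives
\[
u^+=-\tfrac d{dx},\qquad h=w(\eta)-2x\tfrac d{dx},\qquad u^-=x^2\tfrac d{dx}-w(\eta)x,
\]
so $\Omega$ acts by $\frac12\big((w(\eta_1)-w(\eta_2))^2-1\big)$.

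Elements of $I$ are sections of an equivariant line bundle on $\PP(\Qp)$, and $g$ carries the support of $f$ to that of $gf$. Let $I(\Zp)=\LA(\Zp)$ be the space of sections supported on $\Zp$. It is stable under $P^+$, $n^-(p\Zp)$ and $\mathfrak{gl}_2$, and $I=I(\Zp)\oplus\varpi I(\Zp)$. Comparing \eqref{eq:dict} with \eqref{eq:action}, we obtain an isomorphism of topological $P^+$-modules
\begin{equation}\label{eq:graded}
\SR(\eta_1)/\SR^+(\eta_1)\cong I(\Zp).
\end{equation}

\subsection{Extension of $P^+$-equivariant maps}

\begin{prop}\label{prop:extend}
Let $X$ be a locally analytic representation of $G$ on which the center of $G$ and $\Omega$ act by the same scalars as on $I$. Then every continuous $P^+$-equivariant linear map $\alpha:I(\Zp)\to X$ extends to a continuous $G$-equivariant map $I\to X$.
\end{prop}

\begin{proof}
The map $\alpha$ commutes with $u^+$, $h$ and $\Omega$. Hence $\alpha u^-u^+=u^-u^+\alpha=u^-\alpha u^+$. Since $u^+=-\frac d{dx}$ is surjective on $\LA(\Zp)$, the map $\alpha$ commutes with $u^-$. By Taylor expansion, each $f\in I(\Zp)$ satisfies
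\[
\alpha(n^-(c)f)=n^-(c)\alpha(f)\qquad\text{for all }c\in p^m\Zp,
\]
for some $m\geq1$ depending on $f$. For fixed $m$ this condition defines a closed subspace. By Baire's theorem, one $m$ works for all $f$ in the Banach space $A\subset I(\Zp)$ of power series converging on the closed unit disc.

Let $I_c=\bigcup_{n\geq0}\tau^{-n}I(\Zp)$ be the space of sections whose support avoids $\infty$. Extend $\alpha$ to $I_c$ by $\alpha(f)=\tau^{-n}\alpha(\tau^nf)$ for $n\gg0$. This extension is $B$-equivariant, because $\tau^nn^+(b)=n^+(p^nb)\tau^n$. Consequently
\begin{equation}\label{eq:equiv}
\alpha(gf)=g\alpha(f)
\end{equation}
for $f\in A$ and $g\in Bn^-(p^m\Zp)$. The latter set consists of the elements of $G$ whose bottom row $(c,d)$ satisfies $|c|\leq|p^md|$.

We claim that \eqref{eq:equiv} holds for any $g\in G$ and $f\in I_c$ with $gf\in I_c$. Let $(c,d)$ be the bottom row of $g$. The function $cx+d$ has no zero on the compact support of $f$, so it is bounded away from $0$ there. For every large $n$, we can write $f$ as a finite sum $\sum_ib_if_i$, where $f_i\in A$ and $b_i=\mat{p^n}{a_i}01$ with $a_i$ in the support of $f$. The bottom row of $gb_i$ is $(cp^n,ca_i+d)$. So for $n$ large enough all the $gb_i$ lie in $Bn^-(p^m\Zp)$, and
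\[
\alpha(gf)=\sum_igb_i\,\alpha(f_i)=g\alpha(f).
\]

Now define a continuous map $\tilde\alpha:I\to X$ by $\tilde\alpha(f_0+\varpi f_1)=\alpha(f_0)+\varpi\alpha(f_1)$ for $f_0,f_1\in I(\Zp)$. Fix $g\in G$. To prove $\tilde\alpha(gf)=g\tilde\alpha(f)$, we may cut $f$ into four pieces and assume that $f=\varpi^if'$ and $gf=\varpi^lf''$, with $i,l\in\{0,1\}$ and $f',f''\in I(\Zp)$. The equality is then the claim, applied to $\varpi^{-l}g\varpi^i$ and $f'$.
\end{proof}

\subsection{Subrepresentations that are images of Fr\'echet spaces}

If $\eta=x^{k-1}$ with $k\geq1$, the polynomials belonging to $I$ are those of degree less than $k$. They form an irreducible subrepresentation, a twist of $\mathrm{Sym}^{k-1}L^2$.

\begin{lem}\label{lem:finite}
Let $K\neq0$ be a closed subrepresentation of $I$ which is the image of a Fr\'echet space under a continuous linear map. Then $\eta=x^{k-1}$ for some $k\geq1$, and $K$ is the space of polynomials of degree less than $k$.
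\end{lem}

\begin{proof}
Being closed in $I$, the space $K$ is of compact type. So it is the inductive limit of a sequence of Banach spaces $K_n$ with injective compact transition maps. A continuous linear map from a Fr\'echet space to $K$ factors through some $K_n$ \cite[Corollary 8.9]{Sch}. The compact map $K_n\to K_{n+1}$ is then bijective, so $\dim K<\infty$.

On $K$, the operator $u^+$ is conjugate to $pu^+$, hence nilpotent. The identity $n^+(b)=\exp(bu^+)$ holds on $K$ for small $b$, and so for all $b$ after conjugating by powers of $\tau$. Thus $f(b)=(n^+(-b)f)(0)$ is a polynomial in $b$ for every $f\in K$. Differentiating, we find $1\in K$, which means that $\eta$ extends analytically across $0$. Let $x^{k-1}$ be a monomial occurring in its Taylor series. The identity $\eta(ax)=\eta(a)\eta(x)$ gives $\eta(a)=a^{k-1}$, and the lemma follows.
\end{proof}

\section{Determination of $\Pi_\an$}

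Put $I_1=\tS(\delta_1,\delta_2)$ and $I_2=\tS(\delta_2,\delta_1)$. The center and $\Omega$ act by the same scalars on $I_1$, $I_2$ and $\Pi_\an$, by Proposition \ref{prop:casimir}.

\subsection{The representation $\Sigma(s)$}\label{ss:Sigma}

If $s$ is not special, put $W=0$ and $\Sigma(s)=I_1$. If $s$ is special, let $W\subset I_1$ be the space of polynomials of degree less than $k$. We use Breuil's model of $\Sigma(s)$ (\cite[\S2.2]{Br}; see also \cite[\S6.1]{LXZ}). It is the quotient by $W$ of the space of functions
\[
H=f+P\log_\SL\cdot1_{\Qp\setminus\Zp},\qquad f\in I_1,\ P\in W .
\]
The element $g=\mat abcd$ sends the class of $H$ to that of $gH+(gP)\log_\SL(a-cx)$, where $gH$ and $gP$ are given by \eqref{eq:action}. In particular $B$ acts by \eqref{eq:action} alone. For every $s$ we thus have an exact sequence
\begin{equation}\label{eq:Sigma}
0\lra I_1/W\lra\Sigma(s)\lra W\lra0,
\end{equation}
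whose last map is $H\mapsto P$ in the special case.

For special $s$, this sequence does not split. Indeed, a splitting would give a function $H$ with $P=x^{k-1}$ such that $a^{k-1}H(x/a)-H(x)$ is a polynomial for all $a\in\Qp^\times$. The coefficient of $x^{k-1}$ in this polynomial is $0$ by expansion at $0$, and is $-\log_\SL(a)$ by expansion at $\infty$. This is impossible since $\log_\SL\neq0$.

\subsection{A filtration of $\Pi_\an$}

For $1\leq i\leq4$, put
\[
M_i=\Delta_i\oplus\varpi\Delta_i\subset\Delta\boxtimes\PP,\qquad\Pi_i=\pi(M_i).
\]
Thus $\Pi_4=\Pi_\an$. The $M_i$ are closed subspaces; we will not need to know whether they are stable under $G$. By \eqref{eq:graded}, we have $\Delta_{2i}/\Delta_{2i-1}=I_i(\Zp)$ for $i=1,2$.

\begin{lem}\label{lem:step}
Let $i\in\{1,2\}$, and suppose that $\Pi_{2i-1}$ is a closed subrepresentation of $\Pi_\an$. Then the map $I_i(\Zp)\to\Pi_\an/\Pi_{2i-1}$ induced by $\pi$ extends to a continuous $G$-equivariant map $\alpha_i:I_i\to\Pi_\an/\Pi_{2i-1}$. Its image is $\Pi_{2i}/\Pi_{2i-1}$, and its kernel is a continuous linear image of a Fr\'echet space.
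\end{lem}

\begin{proof}
Proposition \ref{prop:extend} provides $\alpha_i$. Define $\rho:M_{2i}\to I_i$ by $\rho(y+\varpi z)=\bar y+\varpi\bar z$, where the bar denotes the class modulo $\Delta_{2i-1}$. This is a continuous surjection with kernel $M_{2i-1}$. Since $\alpha_i$ and $\pi$ commute with $\varpi$, we have $\alpha_i\circ\rho=\pi$ modulo $\Pi_{2i-1}$. This gives the image of $\alpha_i$, and shows that $\ker\alpha_i=\rho(N\cap M_{2i})$. The subspace $N\cap M_{2i}$ is closed in the Fr\'echet space $N$.
\end{proof}

\begin{prop}\label{prop:second}
We have $\Pi_1=0$, and $\alpha_1$ induces an isomorphism $I_1/W\cong\Pi_2$.
\end{prop}

\begin{proof}
Since $\tau e_1=\delta_1(p)e_1$, we get $\pi(e_1)=0$ from \eqref{eq:slope} and \eqref{eq:unitary}. The vectors $n^+(b)e_1=(1+T)^be_1$, $b\in\Zp$, span a dense subspace of $\Delta_1$. Hence $\Pi_1=0$. Lemmas \ref{lem:step} and \ref{lem:finite} now show that $\alpha_1$ has image $\Pi_2$ and kernel $0$ or $W$. If $s$ is special, then $\tau x^{k-1}=\delta_2(p)x^{k-1}$, so $\alpha_1(x^{k-1})=0$ by \eqref{eq:unitary}. The kernel is therefore $W$ in all cases.
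\end{proof}

\subsection{The embedding of $\Sigma(s)$}\label{ss:third}

\begin{prop}\label{prop:third}
The subspace $\Pi_3$ is a closed subrepresentation of $\Pi_\an$, isomorphic to $\Sigma(s)$.
\end{prop}

\begin{proof}
Let $E$ be the amalgamated sum of $\Pi_\an$ and $\Sigma(s)$ over their common subrepresentation $I_1/W$. It is locally analytic with central character $\omega$, and \eqref{eq:Sigma} gives an exact sequence
\begin{equation}\label{eq:E}
0\lra\Pi_\an\lra E\lra W\lra0 .
\end{equation}
Take $\hat e_2$, $\lambda$ and $C$ as in Lemma \ref{lem:normal}, and put
\[
H=(\lambda+C)\,\delta_s1_{\Qp\setminus\Zp}\in\Sigma(s),\qquad\xi=\pi(\hat e_2)+H\in E .
\]
By \eqref{eq:action}, we have $\delta_2(p)^{-1}\tau H=(\lambda-\lambda(p)+C)\,\delta_s1_{\Qp\setminus p\Zp}$. Together with \eqref{eq:normal}, this gives
\[
\big(\delta_2(p)^{-1}\tau-1\big)H=\phi_{c_p}-\lambda(p)\delta_s\equiv\phi_{c_p}\pmod W .
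\]
On the other hand, $(\delta_2(p)^{-1}\tau-1)\pi(\hat e_2)=-\alpha_1(\phi_{c_p})$. Hence
\[
\tau\xi=\delta_2(p)\xi .
\]

We claim that there is a continuous $G$-equivariant retraction $E\to\Pi_\an$ that kills $\xi$. If $s$ is not special, then $E=\Pi_\an$ and $\xi=0$ by \eqref{eq:unitary}. Let $s$ be special, so that $v_p(\delta_2(p))=\frac{1-k}2<0$. The image $\bar\xi\in W$ of $\xi$ is a nonzero multiple of the lowest weight vector $x^{k-1}$. So the vectors
\[
([a]-\delta_2(a))\xi\quad(a\in\Qp^\times),\qquad u^-\xi,\qquad(u^+)^k\xi
\]
lie in $\Pi_\an$. The element $\tau$ acts on them by $\delta_2(p)$, $p^{-1}\delta_2(p)$ and $p^k\delta_2(p)$ respectively. None of these is a unit, so the vectors vanish by \eqref{eq:unitary}. It follows that
\[
(u^+)^i\bar\xi\longmapsto(u^+)^i\xi\qquad(0\leq i<k)
\]
defines a linear section of \eqref{eq:E} commuting with the diagonal torus and with $u^\pm$. As $W$ is finite-dimensional, Taylor expansion shows that it commutes with $n^\pm(b)$ for small $b$. Conjugation by powers of $\tau$ extends this to all $b$. The section is thus $G$-equivariant, and the projection along its image proves the claim.

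Restricting the retraction to $\Sigma(s)$, we obtain a continuous $G$-equivariant map
\[
\iota:\Sigma(s)\to\Pi_\an,\qquad\iota|_{I_1/W}=\alpha_1,\qquad\iota(H)=-\pi(\hat e_2).
\]
Its kernel meets $I_1/W$ trivially. If the kernel were nonzero, then $s$ would be special and the kernel would map isomorphically onto the irreducible representation $W$. This would split \eqref{eq:Sigma}. So $\iota$ is injective, and by admissibility it is a closed embedding.

It remains to identify the image. It is closed and $G$-stable, and it contains $\pi(\Delta_2)$ and the vectors $\pi((1+T)^b\hat e_2)=-\iota(n^+(b)H)$ for $b\in\Zp$. Since $\Delta_3=\Delta_2+\SR^+\hat e_2$, it contains $\pi(\Delta_3)$ by density, and hence $\Pi_3$. Conversely, $\Sigma(s)$ is spanned by $I_1/W$ and the $n^+(b)H$ with $b\in\Zp$, because in the special case the polynomials $(x-b)^{k-1}$ span $W$. So the image is contained in $\Pi_3$.
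\end{proof}

\subsection{Proof of the conjecture}

\begin{thm}\label{thm:main}
For every $p$ and every $s\in\Sirr$, there is a strict exact sequence of locally analytic representations of $G$
\[
0\lra\Sigma(s)\stackrel{\iota}{\lra}\Pi(V(s))_\an\lra\tS(\delta_2,\delta_1)\lra0 .
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:third}, Lemma \ref{lem:step} applies with $i=2$. It gives a surjection $\alpha_2:I_2\to\Pi_\an/\iota(\Sigma(s))$ whose kernel is a continuous linear image of a Fr\'echet space. By \eqref{eq:slope}, the value of $\delta_2\delta_1^{-1}\epsilon^{-1}$ at $p$ has negative valuation, so this character is not $x^n$ for any $n\geq0$. Lemma \ref{lem:finite} shows that $\alpha_2$ is injective. Being a bijective morphism of admissible representations, it is a topological isomorphism.
\end{proof}

\begin{rem}\label{rem:sign}
Sign conventions for $\SL$ vary in the literature, so we note that the theorem is unaffected by our use of \eqref{eq:L}. Let $s$ be special. In \cite{Em06,LXZ}, following \cite{Br,BB,Col10a}, the label $s'=(\delta_1,\delta_2,\SL')$ given to $V$ is one for which $\Sigma(s')$ embeds in $\Pi(V)$. Any such label satisfies $\Sigma(s')\cong\Sigma(s)$. Indeed, by \cite{ST01,ST02} these two representations have the same finite list of constituents, none of which occurs in $\tS(\delta_2,\delta_1)$. So Theorem \ref{thm:main} forces the image of $\Sigma(s')$ to be $\iota(\Sigma(s))$. This comparison of conventions plays no part in the proof above.
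\end{rem}

\end{document}
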